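# A many-particle Krylov inequality and sharp regularity of mean-field limits with common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crowell proved that limit points of McKean–Vlasov particle systems with common noise have densities in $H^w_r$ for some $w>0$ and $r>1$, provided the diffusion coefficients are Hölder continuous in the state and in the measure. We show that densities exist for almost every time with no continuity assumption at all, and that they lie in $L^{1+1/d}$. This follows from an elementary occupation inequality for $n$ correlated Itô processes, uniform in $n$. If the diffusion coefficients are $\beta$-Hölder in the state variable alone, we prove a pointwise Schauder estimate of order exactly $\beta$. The density then lies in $H^w_r$ for all $w<\beta$, all $1<r<\infty$ and all positive times simultaneously. Examples show that these exponents are optimal.

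## 1. Introduction

### 1.1 Setting

Fix $T<\infty$. For each $n$ consider continuous adapted $\mathbb R^d$-valued processes satisfying
$$
dX^i_t=b^i_t\,dt+\sigma_t(X^i_t)\,dB^i_t+\bar\sigma_t(X^i_t)\,dZ_t,\qquad \mu^n_t=\frac1n\sum_{i=1}^n\delta_{X^i_t}. \tag{1}
$$
Here $B^1,\dots,B^n,Z$ are independent Brownian motions for a filtration $(\mathcal F_t)$. The $b^i$ are progressively measurable processes, and $\sigma_t(x),\bar\sigma_t(x)$ are progressively measurable random fields. All of these may depend on $n$. The McKean–Vlasov system is the case
$$b^i_t=b_t(X^i_t,\mu^n_t),\qquad \sigma_t(x)=\sigma_t(x,\mu^n_t),\qquad\bar\sigma_t(x)=\bar\sigma_t(x,\mu^n_t).$$
Our standing assumption on (1) is the following.

**(A)** There are $L,\kappa>0$, independent of $n$, with $|b^i|,|\sigma|,|\bar\sigma|\le L$ and $\sigma\sigma^\top\ge\kappa I$. Moreover, $\mu_0^n$ converges weakly, in probability, to a deterministic probability measure $\nu$.

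Some results also use a deterministic, concave, nondecreasing modulus $\omega\ge0$, independent of $n$.

**(C$_\omega$)** $\ |\sigma_t(x)-\sigma_t(y)|+|\bar\sigma_t(x)-\bar\sigma_t(y)|\le\omega(|x-y|)$.

Under (A), the measures $\frac1n\sum_i\mathrm{Law}(X^i)$ are tight on path space by Kolmogorov's criterion. Hence the laws of $\mu^n$ are tight in $C([0,T];\mathcal P(\mathbb R^d))$, where $\mathcal P(\mathbb R^d)$ has the weak topology; see the proof of [13, Ch. I, Prop. 2.2].

A *limit point* $\Lambda$ is a limit in law of a subsequence of $(\mu^n)$. When a limit point is fixed, $n\to\infty$ is taken along that subsequence. Since $\mathcal P(\mathbb R^d)$ embeds continuously in $\mathcal S'$, these are the cluster points considered in [1].

We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb P)$, $H^w_r$ for the Bessel potential space on $\mathbb R^d$, and $r'=r/(r-1)$. For a kernel $\theta$ we put $\theta_\varepsilon=\varepsilon^{-d}\theta(\cdot/\varepsilon)$.

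### 1.2 Previous results

The best result we know for such limit points is due to Crowell [1, Theorem 1.5]. It concerns McKean–Vlasov systems started at a point and satisfying (A). It assumes that $\sigma$ is Hölder in $(x,\mu)$ and that $\bar\sigma$ is Hölder in $(t,x,\mu)$, for the 1-Wasserstein distance. It states that for each $q$ there are *some* $w>0$, $r>1$ and $\gamma<1$ such that $p_t=d\Lambda_t/dx$ satisfies
$$\big\|\,\|p_t\|_{H^w_r}\big\|_q\le C(1\wedge t)^{-\gamma}.$$
Almost surely, $p_t\in H^w_r$ for almost every $t$. The proof takes $r$ close to 1. The sequels [2, 3] keep the same hypotheses on $\sigma$ and $\bar\sigma$. The paper [3] also treats random initial positions and obtains time continuity in $L^r$ for $r$ near 1.

Two classical theories are related.

* For measurable coefficients, Krylov's estimate [8, Ch. 2] gives an $L^{1+1/d}$ space-time density for the *mean* $\mathbb E\Lambda_t$. This does not control $\Lambda_t$ itself: the atomic flow $\delta_{Z_t}$ has a Gaussian mean.
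* For linear SPDEs there are the $L_p$ theory of Krylov [9] and the Schauder theory of Du and Liu [6]. Krylov [10] proves regularity of filtering densities for Lipschitz coefficients. These results concern solutions of a given equation, whereas a limit point of (1) need not solve the formal limit equation [1, Example 7.1].

### 1.3 New results

For $x\in(\mathbb R^d)^n$ let
$$N^i_\varepsilon(x)=\#\{j\ne i:|x_j-x_i|\le\varepsilon\}.$$

**Theorem 1 (many-particle Krylov inequality).** *Let $X=(X^1,\dots,X^n)$ take values in $(\mathbb R^d)^n$ and satisfy $dX=b\,dt+dY$. Suppose that $\mathbb E\int_0^T|b|\,dt<\infty$ and that $Y$ is a continuous square-integrable martingale with*
$$d\langle Y\rangle_t=a_t\,dt,\qquad a_t\ge\operatorname{diag}(\kappa^1_tI_d,\dots,\kappa^n_tI_d),$$
*where the $\kappa^i\ge0$ are progressively measurable. Then for all $\varepsilon>0$ and $s\le t\le T$,*
$$
\mathbb E\Big[\int_s^t\frac1n\sum_i\kappa^i_u\Big(\frac{N^i_\varepsilon(X_u)}{n\varepsilon^d}\Big)^{1/d}du\,\Big|\,\mathcal F_s\Big]\le\frac{C_d}{n}\sum_i\mathbb E\Big[|X^i_t-X^i_s|+\int_s^t|b^i_u|\,du\,\Big|\,\mathcal F_s\Big],
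$$
*where $C_d$ depends only on $d$.*

This removes every continuity hypothesis from Crowell's absolute continuity theorem.

**Theorem 2 (measurable coefficients).** *Assume only (A), and let $\Lambda$ be a limit point. Almost surely, $\Lambda_t$ has a density $p_t$ for almost every $t$. Put*
$$S=\int_0^T\!\!\int_{\mathbb R^d} p_t(x)^{1+1/d}\,dx\,dt,\qquad S_0=C_d\,\kappa^{-1}L(\sqrt T+T),$$
*with a suitable dimensional constant $C_d$. Then*
$$\mathbb ES\le S_0,\qquad \mathbb P\big(S>4S_0\sqrt k\big)\le(2/e)^k\quad(k=1,2,\dots).$$

By Hölder's inequality, $\mathbb E\int_0^T\!\int|f|\,d\Lambda_t\,dt\le S_0^{d/(d+1)}\|f\|_{L^{d+1}(\mathbb P\otimes dt\otimes dx)}$. This is Krylov's estimate for *random* integrands $f$.

For the next theorem, fix any $\lambda>d$ and set
$$\Psi(x)=(1+|x|)^{-\lambda},\qquad g_t=\Psi_{\sqrt t}*\nu\quad(t>0).$$

**Theorem 3 (Hölder continuity in $x$ only).** *Assume (A) and (C$_\omega$) with $\omega(s)=Ls^\beta$, $0<\beta<1$. For every limit point there is a random field $p$, almost surely continuous on $(0,T]\times\mathbb R^d$, such that almost surely $\Lambda_t=p_t\,dx$ for all $t\in(0,T]$. For every $q\in[1,\infty)$ and $t\in(0,T]$ the following hold.*

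*(a) If $t/2\le s\le t$ and $|x-y|\le\sqrt t$, then*
$$\|p_t(x)\|_q\le Cg_t(x),\qquad \|p_t(x)-p_s(y)\|_q\le C\Big(\frac{|x-y|^2+t-s}{t}\Big)^{\beta/2}g_t(x).$$

*(b) For every $w\in[0,\beta)$ and every $r\in(1,\infty)$, almost surely $p\in C((0,T];H^w_r)$, and*
$$\big\|\,\|p_t\|_{H^w_r}\big\|_q\le Ct^{-w/2}\|g_t\|_{L^r}\le Ct^{-(w+d/r')/2}.$$

*The constants depend only on $d,T,L,\kappa,\beta,\lambda,q$ and, in (b), on $w,r$.*

Theorem 3(b) contains [1, Theorem 1.5]: take $r$ close to 1. If the Hölder exponent there is at least 1, apply Theorem 3 with any $\beta<1$. No continuity in time or in the measure is needed.

Much less than Hölder continuity gives a density at each fixed time.

**Theorem 4 (square Dini coefficients).** *Assume (A) and (C$_\omega$) with $\int_0^1\omega(s)^2\,ds/s<\infty$. For every limit point and every $t\in(0,T]$, the measure $\Lambda_t$ almost surely has a density. For every $r\in[1,\infty)$,*
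$$\mathbb E\|p_t\|_{L^r}^r\le Ct^{-d(r-1)/2},\qquad C=C(d,T,L,\kappa,\omega,r).$$

**Theorem 5 (optimality).** *Let $d\ge1$, $b^i=0$ and $X^i_0=0$.*

*(a) Let $r>1+1/d$. Take $\sigma=I$, a scalar $Z$, and $\bar\sigma(x)=Kx/|x|$ with $\bar\sigma(0)=0$. If $K$ is large enough, every limit point satisfies $\mathbb E\int_0^T\|p_t\|^r_{L^r}dt=\infty$.*

*(b) Let $0<\beta<1$. There is a bounded, uniformly elliptic, $\beta$-Hölder coefficient $\sigma(x)$ such that, with $\bar\sigma=0$, every limit point satisfies $\int_{t_0}^{t_1}\mathbb E\|p_t\|_{H^\beta_r}\,dt=\infty$ for all $r\in(1,\infty)$ and $0<t_0<t_1\le T$.*

Weak solutions of these two systems exist by [8, §2.6]. Part (b) also shows that no $H^w_r$ estimate with $w>0$ can hold under (A) alone. The power of $t$ in Theorem 3(b) is attained by the heat kernel. Finally, "almost every $t$" cannot be replaced by "every $t$" in Theorem 2. To see this, take independent copies of the Fabes–Kenig diffusion [7], which has a singular transition probability.

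### 1.4 Methods and credit

Theorem 1 comes from applying Itô's formula to the value of an optimal assignment problem. This value is convex in the particle positions, so any additional noise contributes a term of favourable sign.

The value is a discrete form of the maximal covariance in Brenier's theory [4]. The use of convexity in occupation estimates goes back to Aleksandrov and Krylov. Serre [12] uses optimal transport for related deterministic gains of integrability.

Theorems 3 and 4 use the standard $L^q$ energy method for SPDEs, one frequency scale at a time. We combine it with a weighted version of an inequality of Danchin [5] and Planchon [11]. As in [6], Hölder increments are measured in $L^q(\mathbb P)$. Positivity of $\Lambda_t$ closes an induction over scales.

## 2. Proof of Theorem 1

Choose distinct points $y_1,\dots,y_n$ in $\{0,\dots,\lceil n^{1/d}\rceil-1\}^d$. Define
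$$f(x)=\max_{\pi}\sum_{i=1}^n x_i\cdot y_{\pi(i)},\qquad f^\varepsilon(x)=\mathbb E f(x+\varepsilon\gamma).$$
The maximum is over permutations, and $\gamma=(\gamma_1,\dots,\gamma_n)$ is standard Gaussian in $(\mathbb R^d)^n$. The function $f^\varepsilon$ is smooth and convex, and
$$|\nabla_{x_i}f^\varepsilon|\le\sqrt d\,n^{1/d}.\tag{2}$$

**Lemma 6.** *There is $c_d>0$ such that $\Delta_{x_i}f^\varepsilon(x)\ge c_d\,\varepsilon^{-1}N^i_\varepsilon(x)^{1/d}$ for all $n,i,x,\varepsilon$.*

*Proof.* By convexity we may assume that $N:=N^i_\varepsilon(x)\ge1$. Put $x'_j=x_j+\varepsilon\gamma_j$ for $j\neq i$ and $x_i'=x_i$. Let
$$h(z)=f(x'_1,\dots,x_i+\varepsilon z,\dots,x'_n),\qquad z\in\mathbb R^d.$$
This function is convex, Lipschitz and independent of $\gamma_i$. Gaussian integration by parts and convexity give
$$\varepsilon^2\Delta_{x_i}f^\varepsilon(x)=\mathbb E[\gamma_i\cdot\nabla h(\gamma_i)]\ge\mathbb E[h(\gamma_i)-h(0)].\tag{3}$$

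Condition on $(\gamma_j)_{j\ne i}$. Let $\pi$ be a maximizing permutation for $f(x')$, and let
$$J=\{j\ne i:\ |x_j-x_i|\le\varepsilon,\ |\gamma_j|\le1\}.$$
If $J$ is empty, the conditional mean of $h(\gamma_i)-h(0)$ is nonnegative by Jensen's inequality.

Suppose $J$ is not empty. The vectors $y_{\pi(j)}-y_{\pi(i)}$, $j\in J$, are distinct nonzero lattice points. If $R\ge1$ is their largest Euclidean norm, then $|J|\le(2R+1)^d\le(3R)^d$. So for some $j\in J$ the vector $v=y_{\pi(j)}-y_{\pi(i)}$ satisfies $|v|\ge|J|^{1/d}/3$.

In the maximum defining $h(z)$, keep only two competitors: $\pi$, and $\pi$ with the targets of $i$ and $j$ exchanged. Since $|x_i-x'_j|\le2\varepsilon$,
$$
\begin{aligned}
h(z)-h(0)&\ge\varepsilon z\cdot y_{\pi(i)}+\big[v\cdot(x_i+\varepsilon z-x'_j)\big]^+\\
&\ge\varepsilon z\cdot y_{\pi(i)}+\varepsilon\big[v\cdot z-2|v|\big]^+.
\end{aligned}
$$
Average over $z=\gamma_i$. The linear term vanishes, and the last term gives $c\varepsilon|v|$ with an absolute constant $c>0$.

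The right side of (3) is therefore at least $(c\varepsilon/3)\,\mathbb E|J|^{1/d}$. Since $|J|\le N$,
$$\mathbb E|J|^{1/d}\ge N^{1/d-1}\,\mathbb E|J|=\mathbb P(|\gamma_1|\le1)\,N^{1/d}.\qquad\square$$

Since $\nabla^2f^\varepsilon\ge0$, Lemma 6 gives
$$\operatorname{tr}\big(a_u\nabla^2f^\varepsilon(X_u)\big)\ge\sum_i\kappa^i_u\,\Delta_{x_i}f^\varepsilon(X_u)\ge\frac{c_d}{\varepsilon}\sum_i\kappa^i_u\,N^i_\varepsilon(X_u)^{1/d}.$$
Apply Itô's formula to $f^\varepsilon(X)$ on $[s,t]$. By (2), the stochastic integral is a martingale and
$$
\frac{c_d}{2\varepsilon}\,\mathbb E\Big[\int_s^t\sum_i\kappa^i_uN^i_\varepsilon(X_u)^{1/d}du\,\Big|\,\mathcal F_s\Big]\le\sqrt d\,n^{1/d}\sum_i\mathbb E\Big[|X^i_t-X^i_s|+\int_s^t|b^i_u|\,du\,\Big|\,\mathcal F_s\Big].
$$
Dividing by $n^{1+1/d}$ proves Theorem 1. $\square$

## 3. Proof of Theorem 2

We use a standard consequence of weak compactness.

**(F)** Let $1<r<\infty$, let $\theta$ be a probability density, and let $\varepsilon_j\to0$. If $\liminf_j\|\theta_{\varepsilon_j}*\mu\|_{L^r}$ is finite, then the probability measure $\mu$ has a density whose $L^r$ norm is at most this number.

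Take $r=1+1/d$ and a smooth probability density $\theta$ supported in $\{|x|\le1/2\}$. Set $U_\varepsilon(\mu)=\|\theta_\varepsilon*\mu\|^r_{L^r}$. This functional is bounded and continuous on $\mathcal P(\mathbb R^d)$. Indeed, under weak convergence the mollified densities converge pointwise and boundedly, and hence in $L^1$ by Scheffé's lemma.

If $|x-X_u^i|\le\varepsilon/2$, then $\theta_\varepsilon*\mu_u^n(x)\le C_d(N^i_\varepsilon(X_u)+1)/(n\varepsilon^d)$. Consequently
$$
\begin{aligned}
U_\varepsilon(\mu^n_u)&=\frac1n\sum_i\int\theta_\varepsilon(x-X^i_u)\,\big(\theta_\varepsilon*\mu^n_u(x)\big)^{1/d}dx\\
&\le\frac{C_d}n\sum_i\Big(\frac{N^i_\varepsilon(X_u)}{n\varepsilon^d}\Big)^{1/d}+\frac{C_d}{\varepsilon n^{1/d}}.
\end{aligned}
$$
The covariance matrix of (1) is the block diagonal matrix with blocks $\sigma\sigma^\top(X^i)$, plus a positive semidefinite matrix coming from $Z$. So Theorem 1 applies with $\kappa^i=\kappa$. With $h=t-s$ it gives
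$$
\mathbb E\Big[\int_s^tU_\varepsilon(\mu^n_u)\,du\,\Big|\,\mathcal F_s\Big]\le\frac{C_dL}{\kappa}(\sqrt h+h)+\frac{C_d\,h}{\varepsilon n^{1/d}}.\tag{4}
$$
This fixes the constant in $S_0$.

Take $s=0$ and $t=T$ in (4). Let $n\to\infty$, and then let $\varepsilon=1/j\to0$. Fatou's lemma and (F) give absolute continuity for $dt\otimes\mathbb P$-almost every point, and $\mathbb ES\le S_0$. A jointly measurable density is $p_t(x)=\liminf_j\theta_{1/j}*\Lambda_t(x)$.

For the tail bound we use Khasminskii's argument. Split $[0,T]$ into $k$ equal intervals and fix $\varepsilon$. For large $n$, the right side of (4) is at most $\alpha:=2S_0/\sqrt k$ whenever $s,t$ lie in one such interval $[t_0,t_1]$.

Let $V=\int_{t_0}^{t_1}U_\varepsilon(\mu^n_u)\,du$. Write $V^j$ as $j!$ times an ordered integral and condition successively. This gives $\mathbb E[V^j|\mathcal F_{t_0}]\le j!\,\alpha^j$, hence $\mathbb E[e^{V/(2\alpha)}|\mathcal F_{t_0}]\le2$. Iterating over the $k$ intervals and taking the same limits as before yields
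$$\mathbb E\exp\big(\sqrt k\,S/(4S_0)\big)\le2^k.$$
Markov's inequality finishes the proof. $\square$

**Remark.** Estimate (4) controls the finite system uniformly at all scales $\varepsilon\ge n^{-1/d}$. This range is optimal, because $U_\varepsilon(\mu^n_u)\ge c/(\varepsilon n^{1/d})$ for every configuration.

## 4. Estimates at one scale

In Sections 4 and 5 we assume (A) and (C$_\omega$), fix a limit point, and let $q\ge2$ be an even integer. Constants $c,C$ do not depend on $n$, $\nu$, the scale, or the space-time point. Constants $C_\varepsilon$ may also depend on $\varepsilon$.

### 4.1 Kernels

For $0<\varepsilon\le\delta$,
$$
\Psi_\varepsilon(x+z)\le(1+|z|/\varepsilon)^\lambda\Psi_\varepsilon(x),\qquad
(\varepsilon/\delta)^\lambda\Psi_\delta\le\Psi_\varepsilon\le(\delta/\varepsilon)^d\Psi_\delta,\qquad
\Psi_\varepsilon*\Psi_\delta\le C\Psi_\delta.\tag{5}
$$
The first two are immediate. For the third, scale to $\delta=1$. If $|z|\le(1+|x|)/2$, then $\Psi(x-z)\le2^\lambda\Psi(x)$. Otherwise $\Psi_\varepsilon(z)\le\varepsilon^{\lambda-d}|z|^{-\lambda}\le2^\lambda\Psi(x)$. Integrating in $z$ gives the claim.

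Fix a real radial Schwartz function $\varphi$ with $\hat\varphi=1$ on $\{|\xi|\le1\}$ and $\hat\varphi=0$ on $\{|\xi|\ge2\}$. Put $\psi=\varphi-\varphi_2$, so that $\hat\psi$ is supported in $\{1/2\le|\xi|\le2\}$. Define
$$v_\varepsilon=\varphi_\varepsilon*\Lambda_t,\qquad u_\varepsilon=\psi_\varepsilon*\Lambda_t=v_\varepsilon-v_{2\varepsilon},\qquad M_\varepsilon=\Psi_\varepsilon*\Lambda_t .$$
A superscript $n$ means that $\Lambda$ is replaced by $\mu^n$.

For fixed $\varepsilon,t,x$, these quantities and the spatial derivatives of $v_\varepsilon$ are bounded continuous functions of the measure. Their moments therefore converge as $n\to\infty$. We also have $|u_\varepsilon|+|v_\varepsilon|\le CM_\varepsilon$.

Positivity gives a converse bound, which involves only the next coarser scale:
$$M_\varepsilon\le C\,\Psi_\varepsilon*|v_{2\varepsilon}|.\tag{6}$$
To prove it, take a nonzero Schwartz function $\zeta\ge0$ with $\hat\zeta$ supported in $\{|\xi|\le1/2\}$. By the first inequality in (5), the function $\Theta=\Psi*\zeta$ satisfies $c\Psi\le\Theta\le C\Psi$. Moreover $\Theta*\varphi_2=\Theta$. Hence $M_\varepsilon\le C\Theta_\varepsilon*\Lambda_t=C\Theta_\varepsilon*v_{2\varepsilon}$, and (6) follows.

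### 4.2 Short times

**Lemma 7.** *If $0\le t\le\varepsilon^2\le T$, then $\|M_\varepsilon(t,x)\|_q\le Cg_{\varepsilon^2}(x)$.*

*Proof.* By (5),
$$M^n_\varepsilon(t,x)\le\frac1n\sum_i\Psi_\varepsilon(x-X^i_0)\big(1+|X^i_t-X^i_0|/\varepsilon\big)^\lambda .$$
The conditional Minkowski and Burkholder–Davis–Gundy inequalities give $\mathbb E[M^n_\varepsilon(t,x)^q|\mathcal F_0]\le CM^n_\varepsilon(0,x)^q$. Take expectations and let $n\to\infty$. $\square$

### 4.3 The energy estimate

Put $\eta(\varepsilon)=\omega(\varepsilon)+\varepsilon$.

**Proposition 8.** *For $0<\varepsilon\le\sqrt T$, $t\in[0,T]$ and $y\in\mathbb R^d$,*
$$
\mathbb E|u_\varepsilon(t,y)|^q\le Ce^{-ct/\varepsilon^2}g_{\varepsilon^2}(y)^q+C\eta(\varepsilon)^q\int_0^te^{-c(t-s)/\varepsilon^2}\,\mathbb EM_\varepsilon(s,y)^q\,\frac{ds}{\varepsilon^2}.
$$

*Proof.* Write $u=u^n_\varepsilon$, $M=M^n_\varepsilon$, $\eta=\eta(\varepsilon)$ and $A=\frac12(\sigma\sigma^\top+\bar\sigma\bar\sigma^\top)$.

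*Step 1: the equation.* For each $x$, Itô's formula gives
$$du=\operatorname{div}J\,dt-H\cdot dZ+dY^n,$$
where
$$
\begin{aligned}
J&=\frac1n\sum_i\big[A_t(X^i)\nabla\psi_\varepsilon(x-X^i)-b^i\psi_\varepsilon(x-X^i)\big],\\
H&=\frac1n\sum_i\bar\sigma_t(X^i)^\top\nabla\psi_\varepsilon(x-X^i).
\end{aligned}
$$
The martingale $Y^n$ is driven by the $B^i$. It is orthogonal to $Z$ and satisfies $d\langle Y^n\rangle\le C_\varepsilon n^{-1}dt$.

Define $F$ and $G$ by
$$J=A_t(x)\nabla u+F,\qquad H=\bar\sigma_t(x)^\top\nabla u+G.$$
Concavity gives $\omega(|z|)\le(1+|z|/\varepsilon)\,\omega(\varepsilon)$. Since $\psi$ is a Schwartz function, (A) and (C$_\omega$) imply
$$|F|+|G|\le C\varepsilon^{-1}\eta M.\tag{7}$$
The leading common-noise terms cancel in the following expression:
$$
\begin{aligned}
-\nabla u\cdot J+\tfrac12|H|^2&=-\tfrac12|\sigma^\top\nabla u|^2-\nabla u\cdot F+(\bar\sigma^\top\nabla u)\cdot G+\tfrac12|G|^2\\
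&\le-\tfrac\kappa4|\nabla u|^2+C\varepsilon^{-2}\eta^2M^2.
\end{aligned}\tag{8}
$$

*Step 2: a weighted energy.* Let $k=\lambda q+d+1$ and $\ell=R\varepsilon$, where $R\ge1$ will be chosen in Step 3. Put
$$W(x)=\ell^{-d}(1+|x-y|/\ell)^{-k},\qquad \mathcal I=\int u^qW\,dx,\qquad \mathcal D=\int u^{q-2}|\nabla u|^2W\,dx.$$
Then $|\nabla W|\le kW/\ell$ and $W(x+z)\le(1+|z|/\varepsilon)^kW(x)$.

Apply Itô's formula to $u(t,x)^q$, take expectations, and integrate against $W$. The functions $u,J,H$ and their spatial derivatives have deterministic bounds, so Fubini's theorem and integration by parts are justified. For almost every $t$,
$$
\frac d{dt}\mathbb E\mathcal I\le q(q-1)\,\mathbb E\!\int u^{q-2}\big(-\nabla u\cdot J+\tfrac12|H|^2\big)W-q\,\mathbb E\!\int u^{q-1}J\cdot\nabla W+\frac{C_\varepsilon}n .
$$
By Young's inequality,
$$|u^{q-1}J\cdot\nabla W|\le u^{q-2}\big(\tfrac\kappa8|\nabla u|^2+C\ell^{-2}u^2+C|F|^2\big)W.$$
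With (7) and (8) this gives
$$
\frac d{dt}\mathbb E\mathcal I\le\mathbb E\Big[-c_1\mathcal D+\frac{C_1}{R^2\varepsilon^2}\mathcal I+\frac{C_1\eta^2}{\varepsilon^2}\int u^{q-2}M^2W\Big]+\frac{C_\varepsilon}n,\tag{9}
$$
where $c_1,C_1$ do not depend on $R$.

*Step 3: coercivity.* Choose a real Schwartz vector field $\chi$ with $i\xi\cdot\hat\chi(\xi)=1$ on the support of $\hat\psi$. Then $u=\varepsilon\operatorname{div}V$, where $V=\chi_\varepsilon*u$.

Minkowski's inequality and the translation bound for $W$ give $\int|V|^qW\le C\mathcal I$, uniformly in $R\ge1$. Integration by parts and Hölder's inequality now give
$$
\mathcal I=-\varepsilon\int\big[(q-1)u^{q-2}(\nabla u\cdot V)\,W+u^{q-1}V\cdot\nabla W\big]\le C\varepsilon\sqrt{\mathcal D\mathcal I}+\frac CR\,\mathcal I.
$$
For all large $R$ it follows that $\mathcal I\le C_2\varepsilon^2\mathcal D$, with $C_2$ independent of $R$.

Fix such an $R$ that also satisfies $C_1R^{-2}\le c_1/(2C_2)$. Applying Young's inequality to the last integral in (9), we obtain
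$$
\frac d{dt}\mathbb E\mathcal I\le-\frac c{\varepsilon^2}\mathbb E\mathcal I+\frac{C\eta^q}{\varepsilon^2}\,\mathbb E\!\int M^qW+\frac{C_\varepsilon}n.\tag{10}
$$

*Step 4: pointwise bounds.* By (5) and the choice of $k$, we have $\int M^qW\le CM(t,y)^q$. In particular $\mathcal I(0)\le CM(0,y)^q$.

Next, $u=\varphi_{\varepsilon/2}*u$ and $|\varphi_{\varepsilon/2}(y-x)|\le CW(x)$. Jensen's inequality gives $|u(t,y)|^q\le C\mathcal I(t)$.

Integrate (10), insert these bounds, and let $n\to\infty$ using dominated convergence. $\square$

## 5. Induction over scales

Let $\varepsilon_j=2^{-j}\sqrt T$ for $j\ge0$. Write $u_j,v_j,M_j,\eta_j$ for the quantities at scale $\varepsilon_j$.

For $t\in(0,T]$ define $l=l(t)$ by $\varepsilon_{l+1}^2<t\le\varepsilon_l^2$. Lemma 7 and (5) give
$$\|v_l(t,x)\|_q+\|M_l(t,x)\|_q\le Cg_t(x).\tag{11}$$
For $j>l$, inequality (6) reads
$$M_j\le C\,\Psi_{\varepsilon_j}*\Big|v_l+\sum_{l<k<j}u_k\Big|.\tag{12}$$

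### 5.1 Proof of Theorem 3

It suffices to treat arbitrarily large even $q$.

*Step 1: a bound at all scales.* Set
$$K_j=\sup_{t\in[0,T],\,x\in\mathbb R^d}\frac{\|M_j(t,x)\|_q}{g_{t+\varepsilon_j^2}(x)}\in[0,\infty].$$
For $s\le t$, (5) gives
$$g_{s+\varepsilon^2}\le\big(1+(t-s)/\varepsilon^2\big)^{d/2}g_{t+\varepsilon^2}.$$
The exponentials in Proposition 8 absorb this polynomial factor. For $k>l(t)$ we have $\varepsilon_k^2<t$, so $g_{t+\varepsilon_k^2}$ is comparable to $g_t$. Therefore
$$\|u_k(t,x)\|_q\le C\Big(\frac{\varepsilon_k}{\sqrt t}+\eta_kK_k\Big)g_t(x),\qquad k>l(t).\tag{13}$$

If $t\le\varepsilon_j^2$, Lemma 7 bounds the ratio defining $K_j$ by a constant. Otherwise $j>l(t)$. In that case we combine (11)–(13) with $\Psi_{\varepsilon_j}*g_t\le Cg_t$ and $\sum_{k>l}\varepsilon_k\le2\sqrt t$. The two cases together give
$$K_j\le C+C\sum_{k<j}\eta_kK_k.$$
By induction, $K_j\le C\prod_{k<j}(1+C\eta_k)$. Since $\eta_k\le C\varepsilon_k^\beta$, we get $\sup_jK_j\le C$.

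Thus, for $k>l(t)$,
$$\|M_k(t,x)\|_q\le Cg_t(x),\qquad\|u_k(t,x)\|_q\le C(\varepsilon_k/\sqrt t)^\beta g_t(x).\tag{14}$$

*Step 2: the density.* Let $p_t(x)=\lim_jv_j(t,x)$ where the limit exists, and $p_t(x)=0$ elsewhere. By (14), the limit exists almost surely for each $(t,x)$, and
$$\|p_t(x)-v_j(t,x)\|_q\le C(\varepsilon_j/\sqrt t)^\beta g_t(x),\qquad j\ge l(t).\tag{15}$$
Since $g_t\in L^1$, we have $v_j(t,\cdot)\to p_t$ in $L^1(\mathbb P\otimes dx)$. Hence $\Lambda_t=p_t\,dx$ almost surely, for each $t$. The first bound in (a) follows from (11) and (15).

*Step 3: increments.* Differentiate $u_k=\varphi_{\varepsilon_k/2}*u_k$ and use (5). Each spatial derivative multiplies the bound for $u_k$ in (14) by $C\varepsilon_k^{-1}$. The same argument applies to $v_l$ and (11). Since $\beta<1$, summing over $k\le j$ gives
$$
\varepsilon_j\|\nabla v_j(t,x)\|_q+\varepsilon_j^2\|\nabla^2v_j(t,x)\|_q\le C(\varepsilon_j/\sqrt t)^\beta g_t(x),\qquad j\ge l(t).\tag{16}
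$$

Let $s,t,x,y$ be as in (a), with $h=\max(|x-y|,\sqrt{t-s})>0$. Choose $j$ with $h/4<\varepsilon_j\le h/2$, and put $Q=(h/\sqrt t)^\beta g_t(x)$.

For $\tau\in[s,t]$ we have $j>l(\tau)$. Also, $g_\tau(z)$ is comparable to $g_t(x)$ when $|z-x|\le\sqrt t$. So (15) and (16) give
$$\|p_t(x)-v_j(t,x)\|_q+\|v_j(s,x)-v_j(s,y)\|_q+\|v_j(s,y)-p_s(y)\|_q\le CQ.$$

It remains to bound the time increment of $v_j$. Apply Itô's formula to $v_j^n(\cdot,x)$ and freeze the coefficients at $x$, as in (7). The drift is bounded by
$$C\big(|\nabla^2v^n_j|+\varepsilon_j^{-2}\eta_jM^n_j\big),$$
and the square root of the quadratic variation density is bounded by
$$C\big(|\nabla v^n_j|+\varepsilon_j^{-1}\eta_jM^n_j\big)+C_{\varepsilon_j}n^{-1/2}.$$
Apply the Burkholder–Davis–Gundy and Minkowski inequalities, and let $n\to\infty$. By (14) and (16),
$$\|v_j(t,x)-v_j(s,x)\|_q\le C\Big(\frac{t-s}{\varepsilon_j^2}+\frac{\sqrt{t-s}}{\varepsilon_j}\Big)Q\le CQ.$$
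This proves the second bound in (a).

*Step 4: Sobolev bounds.* Take $q\ge r$. For any random field $f$, Minkowski's inequality gives
$$\big\|\,\|f\|_{L^r}\big\|_q\le\big\|\,\|f(\cdot)\|_q\big\|_{L^r}.\tag{17}$$
If $\hat f$ is supported in $\{|\xi|\le2/\varepsilon\}$ and $\varepsilon\le\sqrt T$, Bernstein's inequality gives $\|f\|_{H^w_r}\le C\varepsilon^{-w}\|f\|_{L^r}$.

Apply these inequalities to the terms of $p_t=v_l+\sum_{k>l}u_k$. For $w<\beta$, (11) and (14) yield
$$
\big\|\,\|p_t\|_{H^w_r}\big\|_q\le C\|g_t\|_{L^r}\Big(\varepsilon_l^{-w}+\sum_{k>l}\varepsilon_k^{-w}(\varepsilon_k/\sqrt t)^\beta\Big)\le Ct^{-w/2}\|g_t\|_{L^r}.
$$
Finally, $\|g_t\|_{L^r}\le\|\Psi_{\sqrt t}\|_{L^r}=Ct^{-d/(2r')}$.

*Step 5: all times simultaneously.* Fix $\tau>0$ and $w<w_1<\beta$. By (a) and (17),
$$\big\|\,\|p_t-p_s\|_{L^r}\big\|_q\le C_\tau|t-s|^{\beta/2},\qquad s,t\in[\tau,T].$$
Interpolation with the $H^{w_1}_r$ bound of Step 4 gives
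$$\big\|\,\|p_t-p_s\|_{H^w_r}\big\|_q\le C_\tau|t-s|^{(1-w/w_1)\beta/2}.$$
For large $q$, Kolmogorov's criterion gives a modification that is continuous in $H^w_r$. Almost surely it equals $\Lambda_t$ at all rational times. Both paths are weakly continuous in $\mathcal S'$, so they agree at all times in $[\tau,T]$. Hence $\Lambda\in C((0,T];H^w_r)$ almost surely.

Now choose $w,r$ with $wr>d$. By Sobolev embedding, $\Lambda$ almost surely has a jointly continuous density that is bounded for each $t>0$. The functions $v_j$ converge to this density at every point. It therefore coincides with the field $p$ defined in Step 2. $\square$

### 5.2 Proof of Theorem 4

Write $\|f\|_*=(\mathbb E\int|f|^q\,dx)^{1/q}$ and $\vartheta=d/(2q')$, so that $\|g_t\|_{L^q}\le Ct^{-\vartheta}$. Set
$$K_j^*=\sup_{t\in[0,T]}(t+\varepsilon_j^2)^{\vartheta}\|M_j(t,\cdot)\|_*.$$
Integrate Proposition 8 in $y$, and use $(t+\varepsilon^2)/(s+\varepsilon^2)\le1+(t-s)/\varepsilon^2$. As in (13), we obtain
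$$\|u_k(t,\cdot)\|_*\le C\Big(\frac{\varepsilon_k}{\sqrt t}+\eta_kK^*_k\Big)t^{-\vartheta},\qquad k>l(t).$$

The $u_k$ have Fourier supports in dyadic annuli. For finite sums, the Littlewood–Paley inequality therefore gives
$$\Big\|\sum u_k\Big\|_{L^q}\le C\Big\|\Big(\sum|u_k|^2\Big)^{1/2}\Big\|_{L^q}.$$
With Minkowski's inequality in $L^{q/2}(\mathbb P\otimes dx)$, this yields $\|\sum u_k\|_*^2\le C\sum\|u_k\|_*^2$.

Use Lemma 7 when $t\le\varepsilon_j^2$. Otherwise use (11), (12) and Young's convolution inequality. The result is
$$(K^*_j)^2\le C+C\sum_{k<j}\eta_k^2(K^*_k)^2.$$
The hypothesis on $\omega$ gives $\sum_k\eta_k^2<\infty$, so $\sup_jK^*_j\le C$ by induction.

Apply Fatou's lemma and (F) with the kernel $\Psi/\int\Psi$. It follows that $\Lambda_t$ almost surely has a density and that $\|p_t\|_*\le Ct^{-\vartheta}$. This is the assertion for even $r=q$. The remaining $r$ follow by interpolation with $\mathbb E\|p_t\|_{L^1}=1$. $\square$

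## 6. Proof of Theorem 5

### 6.1 The exponent $1+1/d$

Since $p^3\le p+p^r$ for $r\ge3$, we may assume that $r\le3$. Fix
$$0<\alpha<\min\{1,\ d(r-1)-1\}.$$
Any three distinct particles form a diffusion on $(\mathbb R^d)^3$ with generator
$$\mathcal Lf=\tfrac12\Delta f+\tfrac12K^2\,e^\top(\nabla^2f)\,e,\qquad e=(x_i/|x_i|)_{i=1}^3,$$
where $0/|0|=0$.

For an even integer $k\ge4$ let $\rho=(\sum_{i=1}^3|x_i|^k)^{1/k}$. This function is smooth away from the origin. Put
$$z_i=|x_i|/\rho,\qquad s_1=\sum_i z_i^{k-1},\qquad s_2=\sum_i z_i^{k-2}.$$
Then $\sum z_i^k=1$ and $1\le s_1\le3$. Differentiation gives
$$|\nabla\rho|\le1,\qquad e\cdot\nabla\rho=s_1,\qquad\rho\,\Delta\rho\le3(k+d),\qquad\rho\,e^\top(\nabla^2\rho)e=(k-1)(s_2-s_1^2).$$
Moreover,
$$s_2-s_1^2\le s_2-2s_1+1=\sum_iz_i^{k-2}(1-z_i)^2\le12/k^2.$$

Choose $k\ge24/\alpha$, and let $K^2\ge6(k+d)/\alpha$. With $\Gamma=|\nabla\rho|^2+K^2s_1^2\in[K^2,1+9K^2]$, we get
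$$2\rho\,\mathcal L\rho\le\alpha\Gamma.\tag{18}$$

Let $\chi$ be smooth and nondecreasing, equal to 0 on $[0,1/2]$ and to 1 on $[1,\infty)$. Put
$$\phi^\varepsilon(s)=\int_0^s\tau^{-\alpha}\chi(\tau/\varepsilon)\,d\tau .$$
The function $\phi^\varepsilon(\rho)$ is smooth, has bounded first and second derivatives, and vanishes near the origin. By (18),
$$
\mathcal L[\phi^\varepsilon(\rho)]\le\frac\Gamma2\Big((\phi^\varepsilon)''(\rho)+\frac\alpha\rho(\phi^\varepsilon)'(\rho)\Big)\le Ch^\varepsilon,\qquad h^\varepsilon:=\varepsilon^{-1}\rho^{-\alpha}\chi'(\rho/\varepsilon).
$$
The function $h^\varepsilon$ is continuous, and $0\le h^\varepsilon\le C\varepsilon^{-1-\alpha}\mathbf 1_{\{\rho\le\varepsilon\}}$.

Apply Itô's formula to each triple of distinct particles, average over the triples, and let $n\to\infty$. For every $t\le T$,
$$
\mathbb E\!\int\big(1\wedge\phi^\varepsilon(\rho)\big)\,d\Lambda_t^{\otimes3}\le C\,\mathbb E\!\int_0^T\!\!\int h^\varepsilon\,d\Lambda_s^{\otimes3}\,ds\le C\varepsilon^{-1-\alpha}\,\mathbb E\!\int_0^T\Lambda_s(B_\varepsilon)^3\,ds,
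$$
where $B_\varepsilon=\{|x|\le\varepsilon\}$. By Hölder's inequality,
$$\Lambda_s(B_\varepsilon)^3\le\Lambda_s(B_\varepsilon)^r\le C\varepsilon^{d(r-1)}\|p_s\|^r_{L^r}.$$

Suppose that $\mathbb E\int_0^T\|p_s\|_{L^r}^r\,ds<\infty$. Since $d(r-1)>1+\alpha$, the upper bound above tends to 0 as $\varepsilon\downarrow0$. But $\phi^\varepsilon(\rho)$ increases to $\rho^{1-\alpha}/(1-\alpha)$. Hence $\Lambda_t=\delta_0$ almost surely for every $t$, which contradicts Theorem 2. This proves (a).

### 6.2 The smoothness threshold $\beta$

Take $\sigma=\sqrt a\,I$, where
$$\frac1{a(x)}=1+\sum_{j\ge0}2^{-j\beta}\big(1+\cos(2^jx_1)\big)$$
and $x_1$ now denotes the first coordinate of $x\in\mathbb R^d$. This Weierstrass function is $\beta$-Hölder, bounded, and at least 1. So Theorem 3 applies.

Take a nonzero $\zeta\ge0$ in $C_c^\infty(t_0,t_1)$, and set
$$P=\int\zeta(t)\,\mathbb Ep_t\,dt,\qquad P_1=\int\zeta'(t)\,\mathbb Ep_t\,dt.$$
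Both functions are bounded and continuous by Theorem 3(a). Apply Itô's formula to test functions and let $n\to\infty$. This gives $\Delta(aP)=-2P_1$ in the sense of distributions. Since $P_1$ is bounded, $aP\in C^1$.

Choose $\chi\in C_c^\infty(\{P>0\})$ with $\int\chi=1$. Then $\tilde\chi=\chi/(aP)$ belongs to $C^1_c$. Define
$$T_jf=2^{j\beta}\int f(x)\,\tilde\chi(x)\cos(2^jx_1)\,dx.$$
The functional $T_j$ has norm $O(2^{j\beta})$ on $L^r$. After one integration by parts, it has norm $O(2^{j(\beta-1)})$ on $H^1_r$. By complex interpolation, the $T_j$ are uniformly bounded on $H^\beta_r$. They tend to zero on the dense subspace $H^1_r$, and hence on all of $H^\beta_r$.

On the other hand,
$$T_jP=2^{j\beta}\int\frac{\chi(x)}{a(x)}\cos(2^jx_1)\,dx\longrightarrow\frac12 .$$
Indeed, in the product $a^{-1}\cos(2^jx_1)$ the constant term is $2^{-j\beta}/2$. Every other term has frequency at least $2^{j-1}$, the coefficients are summable, and $\hat\chi$ decays rapidly.

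Thus $P\notin H^\beta_r$. If $\int_{t_0}^{t_1}\mathbb E\|p_t\|_{H^\beta_r}\,dt$ were finite, the integral defining $P$ would converge in $H^\beta_r$. This proves (b). $\square$

## References

1. R. A. Crowell, *Emergence of regularity for limit points of McKean–Vlasov particle systems*, arXiv:2409.03459.
2. R. A. Crowell, *A new approach to stochastic McKean–Vlasov limits with low-regularity coefficients*, arXiv:2504.11228.
3. R. A. Crowell, *Existence for low-regularity McKean–Vlasov dynamics via emergence of regularity*, arXiv:2508.21250.
4. Y. Brenier, *Polar factorization and monotone rearrangement of vector-valued functions*, Comm. Pure Appl. Math. 44 (1991).
5. R. Danchin, *Poches de tourbillon visqueuses*, J. Math. Pures Appl. 76 (1997).
6. K. Du and J. Liu, *On the Cauchy problem for stochastic parabolic equations in Hölder spaces*, arXiv:1511.02573.
7. E. B. Fabes and C. E. Kenig, *Examples of singular parabolic measures and singular transition probability densities*, Duke Math. J. 48 (1981), 845–856.
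8. N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
9. N. V. Krylov, *An analytic approach to SPDEs*, in Stochastic Partial Differential Equations: Six Perspectives, Amer. Math. Soc., 1999.
10. N. V. Krylov, *SPDEs in divergence form with VMO coefficients and filtering theory of partially observable diffusion processes with Lipschitz coefficients*, arXiv:0903.0877.
11. F. Planchon, *Sur une inégalité de type Poincaré*, C. R. Acad. Sci. Paris Sér. I 330 (2000).
12. D. Serre, *Divergence-free positive symmetric tensors and fluid dynamics*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018).
13. A.-S. Sznitman, *Topics in propagation of chaos*, Lecture Notes in Math. 1464, Springer, 1991.
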